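\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[Two homomorphisms between Weyl modules]{A short construction of large homomorphism spaces between Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\la}{\lambda}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\rep}[3]{\begin{array}{l}#1\\#2\\#3\end{array}}
\newcommand{\tab}[3]{\begin{smallmatrix}#1\hfill\\#2\hfill\\#3\hfill\end{smallmatrix}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Lyle found a family of pairs of Weyl modules for the $q$-Schur algebra whose homomorphism spaces have dimension at least $2$, in every characteristic and for every $e\geq 2$. We give a short proof of her theorem, in which each of the two homomorphisms is defined by a single monomial in divided powers. The same monomials produce homomorphism spaces of unbounded dimension.
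\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\Bbbk$ of any characteristic and an element $q\in\Bbbk^\times$. We assume that $1+q+\dots+q^{e-1}=0$ for some integer $e\geq 2$, and take the least such $e$. A partition $\la$ of $n$ labels a Weyl module $\Delta(\la)$ for the $q$-Schur algebra $\Sch_n=S_q(n,n)$ and a Specht module $S^\la$ for the Hecke algebra $\h_n$ of the symmetric group. Our conventions are those of~\cite{Lyle}, so that by a theorem of Dipper and James~\cite{DJ},
\begin{equation}\label{Specht}
\dim\Hom_{\h_n}(S^\mu,S^\la)\geq\dim\Hom_{\Sch_n}(\Delta(\mu),\Delta(\la)).
\end{equation}
Dodge~\cite{Dodge} was the first to show that these dimensions can exceed $1$, working with $q=1$ in characteristic at least $5$. Lyle~\cite{Lyle} then gave examples for every $\Bbbk$ and $e$. Further examples with $q=1$, in which $\la$ has two parts, are due to Maliakas and Stergiopoulou~\cite{MS}. The purpose of this paper is to give a simpler proof of Lyle's result.

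\begin{theorem}[Lyle]\label{Main}
Suppose that $a\geq b\geq c+1\geq 4$, and let $n$ be the common size of
\begin{align*}
\mu&=(ae-3,\,be-3,\,ce-3,\,e-1,\,e-1),\\
\la&=((a+2)e-5,\,be-3,\,ce-3).
\end{align*}
Then $\dim\Hom_{\Sch_n}(\Delta(\mu),\Delta(\la))\geq 2$.
\end{theorem}

The proof in~\cite{Lyle} describes two maps by semistandard tableaux, one of them as a sum over many tableaux. It verifies the defining relations of $\Delta(\mu)$ using a straightening theorem from~\cite{L:Construct} and several summation formulas for Gaussian polynomials. We work instead with the divided powers $F_i^{(s)}$ in the quantum group. Put $m=e-1$ and
\begin{equation}\label{XY}
\begin{gathered}
A=F_2^{(m)}F_1^{(2m)}F_2^{(m)},\\
X=A\,F_4^{(m)}F_3^{(2m)},\qquad Y=F_4^{(m)}F_3^{(e)}\,A\,F_3^{(e-2)}.
\end{gathered}
\end{equation}
Our homomorphisms send the highest weight vector of $\Delta(\mu)$ to $Xw_\la$ and $Yw_\la$, where $w_\la$ is the highest weight vector of $\Delta(\la)$. Each relation is checked by the vanishing of one Gaussian polynomial or by a comparison of weights. Nothing has to be straightened or summed, and no power of $q$ has to be computed. Repeating the monomials in disjoint sets of rows also recovers the second theorem of~\cite{Lyle}.

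\begin{theorem}[Lyle]\label{Large}
For each $k\geq1$ there are partitions $\alpha$ and $\beta$ of some integer $N$ with
\[\dim\Hom_{\h_N}(S^\alpha,S^\beta)\geq\dim\Hom_{\Sch_N}(\Delta(\alpha),\Delta(\beta))\geq 2^k.\]
\end{theorem}

The techniques we use are familiar ones. Monomials in the $F_i$ have been used to construct maximal vectors since the work of Verma, and Xi~\cite{Xi} used monomials in divided powers for this purpose in Weyl modules of type $A_2$ at roots of unity. One of the two maps in~\cite{MS} is also built in stages, as a composition of simpler maps. Expanding a monomial in a tensor product of exterior powers is a standard device; see for example~\cite{LT}. The two tableaux on which we test linear independence both occur in~\cite{Lyle}, as does the idea of stacking diagrams to obtain Theorem~\ref{Large}. What we add is the observation that the monomials~\eqref{XY} account for Lyle's whole family.

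\section{Proof of Theorem~\ref{Main}}
Extending the field does not change the dimension of a homomorphism space, so we may assume that $q=v^2$ with $v\in\Bbbk$. Throughout, $m=e-1$ and all congruences are modulo $e$. We begin with the standard facts about quantum groups that we need.

\subsection{Homomorphism spaces}
Let $U$ be Lusztig's divided power form of the quantized enveloping algebra of $\mathfrak{gl}_n$, specialized at $v\in\Bbbk$, with divided powers $E_i^{(s)}$ and $F_i^{(s)}$ for $1\leq i<n$. We set $F_i^{(s)}=0$ for $s<0$. The algebra $\Sch_n$ is a quotient of $U$, and $\Delta(\la)$ is the Weyl module for $U$ of highest weight $\la$; see~\cite{Du,DPS}. We may therefore compute homomorphisms over $U$. By a module we mean a finite-dimensional $U$-module $M=\bigoplus_{\nu\in\mathbb{Z}^n}M_\nu$ of type $1$.

For $x\in M_\nu$ write $h_i(x)=\nu_i-\nu_{i+1}$. The operator $F_i^{(s)}$ moves $s$ from the $i$th coordinate of the weight to the $(i+1)$th. Thus it lowers $h_i$ by $2s$, raises $h_{i-1}$ and $h_{i+1}$ by $s$, and fixes the other $h_j$. Call a weight vector $x$, possibly zero, \emph{$i$-maximal} if $E_i^{(t)}x=0$ for all $t\geq1$, and \emph{maximal} if it is $i$-maximal for all $i$. The following is the universal property of Weyl modules.

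\begin{lemma}[{\cite[Chapter 31]{Lusztig}}]\label{Universal}
For each partition $\nu$ of $n$, the module $\Delta(\nu)$ is generated by a maximal vector $w_\nu$ of weight $\nu$. For any module $M$, evaluation at $w_\nu$ identifies $\Hom_U(\Delta(\nu),M)$ with the space of maximal vectors in $M_\nu$.
\end{lemma}

Our task is thus to find two independent elements of
\[\Psi(\mu,\la)=\{x\in\Delta(\la)_\mu\mid x\text{ is maximal}\}.\]
Let $[r]$ and $\gauss{r}{t}$ be the balanced quantum integers and Gaussian polynomials, evaluated at $v$. For $r\geq0$ we have $[r]=-[-r]=v^{1-r}(1+q+\dots+q^{r-1})$, so $[r]=0$ if and only if $r\equiv0$. Recall that $E_i^{(t)}$ commutes with $F_j^{(s)}$ when $i\neq j$, and that an $i$-maximal vector $x$ satisfies the rank one formulas
\begin{align}
E_i^{(t)}F_i^{(s)}x&=\gauss{h_i(x)-s+t}{t}F_i^{(s-t)}x,\label{EF}\\
F_i^{(s)}x&=0\quad\text{if }s>h_i(x);\label{Vanish}
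\end{align}
see~\cite[Section 23.1 and Chapter 31]{Lusztig}. We also use the quantum Verma identity~\cite[Section 39.3]{Lusztig},
\begin{equation}\label{Verma}
F_1^{(r)}F_2^{(r+s)}F_1^{(s)}=F_2^{(s)}F_1^{(r+s)}F_2^{(r)}\qquad(r,s\geq0).
\end{equation}

\subsection{Maximal vectors}
We record three ways of obtaining one maximal vector from another. The first is well known.

\begin{lemma}\label{One}
Let $x$ be $i$-maximal and let $s\geq0$.
\begin{enumerate}
\item If $j\neq i$, then $F_j^{(s)}x$ is $i$-maximal.
\item If $h_i(x)\equiv s-1$, then $E_i^{(t)}F_i^{(s)}x=0$ for $1\leq t<e$. If in addition $s<e$, then $F_i^{(s)}x$ is $i$-maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $E_i^{(t)}$ commutes with $F_j^{(s)}$. For (2), put $r=h_i(x)-s$. When $1\leq t<e$, the coefficient in~\eqref{EF} is
\[\frac{[r+1][r+2]\cdots[r+t]}{[1][2]\cdots[t]}.\]
The denominator is non-zero and $[r+1]=0$. If $s<e\leq t$, then $F_i^{(s-t)}=0$.
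\end{proof}

\begin{lemma}\label{Two}
If $x$ is maximal and $h_1(x)\equiv h_2(x)\equiv-2$, then $Ax$ is maximal.
\end{lemma}

\begin{proof}
Since $-2\equiv m-1$, Lemma~\ref{One} shows that $F_2^{(m)}x$ is $2$-maximal, and hence so is $x'=F_1^{(2m)}F_2^{(m)}x$. Now $h_2(x')=h_2(x)-2m+2m\equiv m-1$, so by the same lemma $Ax=F_2^{(m)}x'$ is $2$-maximal. By~\eqref{Verma} we also have $A=F_1^{(m)}F_2^{(2m)}F_1^{(m)}$, so we may exchange the subscripts $1$ and $2$ to see that $Ax$ is $1$-maximal. Lemma~\ref{One}(1) deals with all other subscripts.
\end{proof}

\begin{lemma}\label{Three}
Let $s\geq0$. If $x$ is maximal, $h_3(x)\equiv s-1$ and $h_4(x)=2m-s$, then $F_4^{(m)}F_3^{(s)}x$ is maximal.
\end{lemma}

\begin{proof}
Put $y=F_4^{(m)}F_3^{(s)}x$. By Lemma~\ref{One}(1), only the subscripts $3$ and $4$ need attention. The vector $F_3^{(s)}x$ is $4$-maximal with $h_4=2m\equiv m-1$, so $y$ is $4$-maximal by Lemma~\ref{One}(2).

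Next consider $E_3^{(t)}y=F_4^{(m)}E_3^{(t)}F_3^{(s)}x$. For $1\leq t<e$ this is zero by Lemma~\ref{One}(2). For $t\geq e$ it is a multiple of $F_4^{(m)}F_3^{(s-t)}x$, by~\eqref{EF}. But $F_3^{(s-t)}x$ is $4$-maximal with $h_4=2m-t<m$, so $F_4^{(m)}$ kills it by~\eqref{Vanish}.
\end{proof}

\subsection{Two elements of $\Psi(\mu,\la)$}
Let $\mu$ and $\la$ be as in Theorem~\ref{Main}, and let $X$ and $Y$ be as in~\eqref{XY}. Both monomials change weights by $(-2m,0,0,m,m,0,\dots,0)=\mu-\la$. The vector $w=w_\la$ satisfies
\begin{equation}\label{Start}
h_1(w)\equiv-2,\qquad h_2(w)\equiv0,\qquad h_3(w)\equiv-3,\qquad h_4(w)=0.
\end{equation}
The next result therefore shows that $Xw_\la$ and $Yw_\la$ lie in $\Psi(\mu,\la)$.

\begin{proposition}\label{Exist}
If $w$ is a maximal vector satisfying~\eqref{Start}, then $Xw$ and $Yw$ are maximal.
\end{proposition}

\begin{proof}
Since $-3\equiv 2m-1$, Lemma~\ref{Three} with $s=2m$ shows that $F_4^{(m)}F_3^{(2m)}w$ is maximal. This vector has $h_1\equiv-2$ and $h_2\equiv2m\equiv-2$, so $Xw$ is maximal by Lemma~\ref{Two}.

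Since $-3\equiv(e-2)-1$, Lemma~\ref{One} shows that $u=F_3^{(e-2)}w$ is maximal. We have
\[h_1(u)\equiv h_2(u)\equiv-2,\qquad h_3(u)\equiv1,\qquad h_4(u)=e-2,\]
so $Au$ is maximal by Lemma~\ref{Two}. Finally $h_3(Au)\equiv1+2m\equiv e-1$ and $h_4(Au)=e-2=2m-e$, so $Yw$ is maximal by Lemma~\ref{Three} with $s=e$.
\end{proof}

To separate the two vectors, we map $\Delta(\la)$ to a tensor product of quantum exterior powers of the natural module $V$. Recall that $\Lambda^rV$ has a basis indexed by the $r$-element subsets of $\{1,\dots,n\}$, in which $\{1,\dots,r\}$ is maximal. If a subset contains $i$ but not $i+1$, then $F_i$ replaces $i$ by $i+1$; otherwise $F_i$ kills it. The $F_i^{(s)}$ with $s\geq2$ act as zero. Let
\[M(\la)=\Lambda^{\la'_1}V\otimes\Lambda^{\la'_2}V\otimes\cdots,\]
where $\la'_1,\la'_2,\dots$ are the column lengths of $\la$. This module has a basis indexed by the \emph{column-strict} $\la$-tableaux with entries in $\{1,\dots,n\}$: the entries increase down each column, and there is no condition on the rows. The tableau $\tT^\la$ whose $i$th row is filled with $i$ is a tensor product of maximal vectors, and so is maximal of weight $\la$. By Lemma~\ref{Universal} there is a homomorphism $\Delta(\la)\to M(\la)$ sending $w_\la$ to $\tT^\la$.

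The coproduct formula~\cite[Section 3.1]{Lusztig} says that, for weight vectors $x$ and $y$, the vector $F_i^{(s)}(x\otimes y)$ is the sum of the terms $F_i^{(r)}x\otimes F_i^{(s-r)}y$ for $0\leq r\leq s$, each multiplied by a power of $v$. Hence $F_i^{(s)}$ sends a column-strict tableau to the sum of all column-strict tableaux obtained from it by raising $s$ entries from $i$ to $i+1$, again each multiplied by a power of $v$.

Given a monomial $Z$ in the $F_i^{(s)}$, define a \emph{$Z$-path} to $\tR$ to be a sequence of column-strict tableaux from $\tT^\la$ to $\tR$ with one such step for each factor of $Z$, the factors being read from right to left. The coefficient of $\tR$ in $Z\tT^\la$ is then a sum of powers of $v$, one for each $Z$-path to $\tR$. We apply this to the tableaux
\[\tS=\rep{1^{ae-3}\,2^m\,3^m}{2^{(b-1)e-2}\,3^m}{3^{(c-2)e-1}\,4^m\,5^m},\qquad
\tT=\rep{1^{ae-3}\,2^m\,5^m}{2^{(b-1)e-2}\,3^{m-1}\,4}{3^{(c-1)e-1}\,4^{m-1}},\]
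where exponents denote repeated entries. These have shape $\la$ and type $\mu$; the exponents are non-negative because $b>c\geq3$.

\begin{proposition}\label{Paths}
There is exactly one $X$-path to $\tS$, exactly one $Y$-path to $\tT$, and no $X$-path to $\tT$.
\end{proposition}

\begin{proof}
Since $ae-3\geq\la_2$ and $(b-1)e-2\geq\la_3$, every node at which $\tS$ or $\tT$ differs from $\tT^\la$ is at the bottom of its column. So column-strictness is automatic, and a path amounts to a choice, for each node, of the factors at which its entry is raised. A choice arises only when a subscript occurs twice in the monomial.

In both $X$ and $Y$ the subscript $2$ occurs twice, in $A=F_2^{(m)}F_1^{(2m)}F_2^{(m)}$. In both $\tS$ and $\tT$, the entries that must pass from $2$ to $3$ are the last $m$ of row~$1$ and the last $m$ of row~$2$. Those in row~$1$ are equal to $1$ until $F_1^{(2m)}$ acts. They therefore use up the left-hand factor $F_2^{(m)}$, and those in row~$2$ use the right-hand one. This gives a unique $X$-path to $\tS$.

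In $Y$ the subscript $3$ also occurs twice. The first two rows of $\tT$ contain $m+1=e$ entries greater than $3$, and none of these is equal to $3$ when the initial factor $F_3^{(e-2)}$ acts. They therefore use up $F_3^{(e)}$, and the last $e-2$ entries of row~$3$ use $F_3^{(e-2)}$. This gives a unique $Y$-path to $\tT$.

Finally, the only factor of $X$ with subscript $3$ acts first, when every $3$ lies in row~$3$. So an $X$-path never produces an entry greater than $3$ in row~$1$, and cannot end at $\tT$.
\end{proof}

It follows that $X\tT^\la$ involves $\tS$ but not $\tT$, while $Y\tT^\la$ involves $\tT$. These two vectors are therefore linearly independent, and so are their preimages $Xw_\la$ and $Yw_\la$ in $\Psi(\mu,\la)$. By Lemma~\ref{Universal}, this proves Theorem~\ref{Main}.\qed

\begin{ex}
The smallest case is $e=2$, $\la=(7,5,3)$ and $\mu=(5,5,3,1,1)$. Here
\[X=\bigl(F_2F_1^{(2)}F_2\bigr)\bigl(F_4F_3^{(2)}\bigr),\qquad Y=\bigl(F_4F_3^{(2)}\bigr)\bigl(F_2F_1^{(2)}F_2\bigr),\]
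so the two homomorphisms come from applying the same two operators in opposite orders. The $Y$-path to $\tT$ is
\[\tab{1111111}{22222}{333}\xrightarrow{F_2}
\tab{1111111}{22223}{333}\xrightarrow{F_1^{(2)}}
\tab{1111122}{22223}{333}\xrightarrow{F_2}
\tab{1111123}{22223}{333}\xrightarrow{F_3^{(2)}}
\tab{1111124}{22224}{333}\xrightarrow{F_4}
\tab{1111125}{22224}{333}.\]
\end{ex}

\section{Proof of Theorem~\ref{Large}}
Take any $\mu$ and $\la$ as in Theorem~\ref{Main}, with $\la_4=\la_5=0$. For $0\leq j<k$ and $1\leq i\leq5$ put
\[\alpha_{5j+i}=\mu_i+(k-1-j)\la_1,\qquad \beta_{5j+i}=\la_i+(k-1-j)\la_1.\]
Then $\alpha$ and $\beta$ are partitions of the same integer $N\geq 5k$, and we now work with $\mathfrak{gl}_N$. Let $X_j$ and $Y_j$ be obtained from $X$ and $Y$ by adding $5j$ to every subscript. For $J\subseteq\{0,\dots,k-1\}$, let $Z_J=Z_0Z_1\cdots Z_{k-1}$, where $Z_j=Y_j$ if $j\in J$ and $Z_j=X_j$ otherwise.

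The values $h_{5j+1},\dots,h_{5j+4}$ of $w_\beta$ satisfy the conditions in~\eqref{Start}, and they are not changed by $Z_l$ for $l\neq j$. Applying Proposition~\ref{Exist} $k$ times, with its subscripts shifted, we see that each $Z_Jw_\beta$ is maximal of weight $\alpha$.

For each $j$, the nodes of $\beta$ in rows $5j+1,\dots,5j+5$ and to the right of column $(k-1-j)\la_1$ form a copy of the diagram of $\la$. Different copies occupy different columns, and each lies at the bottom of its columns. Form $\tR_J$ from $\tT^\beta$ by filling the $j$th copy with $\tT$ if $j\in J$ and with $\tS$ otherwise, adding $5j$ to each entry. A $Z_I$-path to $\tR_J$ consists of one path in each copy. By Proposition~\ref{Paths}, the coefficient of $\tR_J$ in $Z_I\tT^\beta$ is therefore zero unless $J\subseteq I$, and is a power of $v$ if $J=I$. The matrix of these coefficients is triangular and invertible, so the $2^k$ vectors $Z_Iw_\beta$ are linearly independent. The theorem follows from Lemma~\ref{Universal} and~\eqref{Specht}.\qed

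\begin{thebibliography}{10}

\bibitem{DJ}
R.~Dipper and G.~James, \emph{$q$-tensor space and $q$-Weyl modules}, Trans. Amer. Math. Soc. \textbf{327} (1991), 251--282.

\bibitem{Dodge}
C.~J.~Dodge, \emph{Large dimension homomorphism spaces between Specht modules for symmetric groups}, J. Pure Appl. Algebra \textbf{215} (2011), 2949--2956.

\bibitem{Du}
J.~Du, \emph{A note on quantized Weyl reciprocity at roots of unity}, Algebra Colloq. \textbf{2} (1995), 363--372.

\bibitem{DPS}
J.~Du, B.~Parshall and L.~Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998), 321--352.

\bibitem{LT}
B.~Leclerc and P.~Toffin, \emph{A simple algorithm for computing the global crystal basis of an irreducible $U_q(\mathfrak{sl}_n)$-module}, Internat. J. Algebra Comput. \textbf{10} (2000), 191--208.

\bibitem{Lusztig}
G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

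\bibitem{Lyle}
S.~Lyle, \emph{Large-dimensional homomorphism spaces between Weyl modules and Specht modules}, J. Pure Appl. Algebra \textbf{217} (2013), 87--96; arXiv:1103.5874.

\bibitem{L:Construct}
S.~Lyle, \emph{On homomorphisms indexed by semistandard tableaux}, arXiv:1101.3192.

\bibitem{MS}
M.~Maliakas and D.-D.~Stergiopoulou, \emph{On homomorphisms into Weyl modules corresponding to partitions with two parts}, arXiv:2107.11842.

\bibitem{Xi}
N.~Xi, \emph{Maximal and primitive elements in Weyl modules for type $A_2$}, J. Algebra \textbf{215} (1999), 735--756.

\end{thebibliography}

\end{document}
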